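\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CI}{\mathcal{C}^{\infty}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Lap}{\Delta}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\title[Reflection, Diffraction and Scattering]{A Reflection Formula for Diffraction and Scattering on Product Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that the diffractive wave on a product cone is one-step polyhomogeneous and that its principal symbol is given by the scattering matrix. The reflection formula for Legendre functions exhibits the scattering matrix as an exact factor of the half wave kernel. The expansion at the diffractive front then follows from Taylor's formula in one variable. The only microlocal input is propagation of singularities on the smooth cross section.
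\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare two descriptions of what the tip of a cone does to a wave. Let $(N,h)$ be a closed Riemannian manifold of dimension $n-1\geq1$. Let $C(N)=\RR_+\times N$ carry the metric $dr^2+r^2h$, and let $\Lap$ be the Friedrichs extension of its positive Laplacian.

The first description uses the half wave propagator $U(t)=e^{-it\sqrt{\Lap}}$. A wave issued from $(r',\theta')$ has a \emph{geometric front}, carried by the geodesics that miss the tip and by their limits. After reaching the tip it also has a \emph{diffractive front} $\{t=r+r'\}$. The two fronts are disjoint exactly over the open set
$$\Omega=\{(\theta,\theta')\in N\times N:\ \text{no geodesic of length $\pi$ joins $\theta'$ to $\theta$}\}.$$
Near the part of the diffractive front over $\Omega$, the diffractive kernel $U_D(t)$ is simply the kernel of $U(t)$ modulo smooth functions. Its principal symbol is called the \emph{diffraction coefficient}.

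The second description is stationary. For $\lambda>0$, consider the solutions of $(\Lap-\lambda^2)u=0$ that belong to the Friedrichs domain near the tip and satisfy
\begin{equation}\label{asym}
u=r^{-\frac{n-1}{2}}\big(a_+(\theta)e^{i\lambda r}+a_-(\theta)e^{-i\lambda r}\big)+\mathcal{O}(r^{-\frac{n+1}{2}}),\qquad r\to\infty.
\end{equation}
The \emph{scattering matrix} $S(\lambda)$ sends $a_-$ to $a_+$.

The following two theorems are the main results of Yang \cite{Yang}. All kernels are taken with respect to the Riemannian densities.

\begin{theorem}\label{thm1}
Near every point of the diffractive front that does not lie on the geometric front, the half wave kernel is a conormal distribution
\begin{equation}\label{osc}
U(t)\equiv\int_0^\infty e^{i(r+r'-t)\lambda}K(r,\theta;r',\theta';\lambda)\,d\lambda\quad\bmod\CI,
\end{equation}
where $K$ is a symbol of order $0$. The kernel of $S(\lambda)$ is smooth on $\Omega$, and the principal part of $K$ is
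$$K_0(r,\theta;r',\theta')=(2\pi)^{-1}(rr')^{-\frac{n-1}{2}}S(\lambda,\theta,\theta').$$
\end{theorem}

\begin{theorem}\label{thm2}
The symbol $K$ is one-step polyhomogeneous: there are smooth functions $K_k$ on $\RR_+^2\times\Omega$ such that
$$K\sim\sum_{k=0}^\infty K_k(r,\theta;r',\theta')\,\lambda^{-k},\qquad\lambda\to+\infty.$$
\end{theorem}

Cheeger and Taylor \cite{CT1,CT2} computed the wave kernel on $C(N)$ and expanded it at the diffractive front in half steps. Ford and Wunsch \cite[Proposition 2.1]{FW} extracted the principal symbol from \cite[Theorems 5.1, 5.3]{CT2}. Ford, Hassell and Hillairet \cite{FHH} related it to scattering on flat two-dimensional cones. A frequency domain formula for the diffraction coefficient is due to Smyshlyaev \cite{Smy}, and these formulas have recently been applied to inverse problems \cite{BCLX1,BCLX2}. Yang's proof starts from the propagation of conormality of Melrose and Wunsch \cite{MW}. It characterizes polyhomogeneity by iterated testing with the scaling vector field, and then sums the symbols of the individual modes with estimates on the remainders.

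We use neither the Cheeger--Taylor expansion nor any propagation theorem on the cone. Our starting point is the one in \cite{CT1} and \cite[Chapter 8, \S8]{Tay}, namely the expression of the kernel by a Legendre function. Cheeger and Taylor pass to real time and obtain different formulas on the two sides of the front. We keep the time complex and apply the classical reflection formula for Legendre functions. This gives a single integral, valid on both sides, with the scattering matrix as an exact factor. Up to an elementary factor and one time derivative, its singular part is
$$\int_0^c\frac{G(\sqrt{x+v^2})}{\sqrt{x+v^2}}\,dv,$$
where $x$ is a defining function of the front, $G$ is smooth, and $G(0)$ is the scattering matrix. The even Taylor terms of $G$ give the singularities $x^j\log x$. The odd terms give polynomials in $x$, which is why no half steps occur.

The paper is organized as follows. Section 2 derives the exact formula, and Section 3 expands it. Section 4 reads off the symbol. Section 5 computes the scattering matrix and concludes.

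\section{Conic Geometry and the Half Wave Kernel}

A geodesic of $C(N)$ that misses the tip projects to a geodesic of $N$ of some length $\ell<\pi$. Its own length $t$ satisfies $t^2=r^2+r'^2-2rr'\cos\ell$. The geometric front is obtained by allowing $0\leq\ell\leq\pi$, so it meets $\{t=r+r'\}$ exactly when $\ell=\pi$. This explains the definition of $\Omega$.

\begin{remark}
Two conventions deserve comment. In the arXiv version of \cite{Yang}, a factor $(2\pi)^{-(n+1)/2}$ is displayed in front of \eqref{osc}, but the stated value of $K_0$ is the one for the integral without it. Keeping the factor multiplies $K$ by $(2\pi)^{(n+1)/2}$. Also, the condition that the fronts be disjoint is abbreviated there to $d_h(\theta,\theta')\neq\pi$. It must be understood as above, since a geodesic of length $\pi$ need not be minimizing.
\end{remark}

We set
$$\nu=\Big(\Lap_\theta+\tfrac{(n-2)^2}{4}\Big)^{1/2},\qquad S=-ie^{-i\pi\nu},$$
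where $\Lap_\theta$ is the Laplacian of $N$. We check in Section 5 that $S=S(\lambda)$. Let $\varphi_j$ be a real orthonormal basis of eigenfunctions, with $\nu\varphi_j=\nu_j\varphi_j$. We identify a function $m(\nu)$ of $\nu$ with its kernel $\sum_j m(\nu_j)\varphi_j(\theta)\varphi_j(\theta')$. If $m$ is rapidly decreasing, this series converges in $\CI(N\times N)$, and it does so uniformly in any parameters in which the decay is uniform.

We use three standard facts.

\begin{itemize}
\item[(A)] \emph{Functional calculus} \cite[(0.5)--(0.7)]{CT1}. For $\Re a>0$, the operator $e^{-a\sqrt\Lap}$ acts on the mode $\varphi_j$ by the radial kernel
$$(rr')^{-\frac{n-2}{2}}\int_0^\infty e^{-a\lambda}J_{\nu_j}(\lambda r)J_{\nu_j}(\lambda r')\,\lambda\,d\lambda.$$

\item[(B)] \emph{The Lipschitz--Hankel integral} \cite[\S13.22]{Wat}, \cite[\S7.4]{Leb}. Let $\mu\geq0$ and $a,r,r'>0$, and define $\eta>0$ by $\cosh\eta=(a^2+r^2+r'^2)/2rr'$. Then
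$$\pi\sqrt{rr'}\int_0^\infty e^{-a\lambda}J_\mu(\lambda r)J_\mu(\lambda r')\,d\lambda
=Q_{\mu-\frac12}(\cosh\eta)=\int_\eta^\infty\frac{e^{-\mu s}\,ds}{\sqrt{2\cosh s-2\cosh\eta}}.$$

\item[(C)] \emph{Propagation of singularities on $N$} \cite[\S1]{DG}. The kernel of $\cos(\tau\nu)$ is smooth near $(\tau,\theta,\theta')$ unless a geodesic of length $|\tau|$ joins $\theta'$ to $\theta$.
\end{itemize}

For $p,y\in\CC\setminus(-\infty,0]$ and $\mu\geq0$, define with principal branches
$$s(p)=2\log\big(\sqrt p+\sqrt{1+p}\big),\qquad
g_\mu(p)=\frac{e^{-\mu s(p)}}{\sqrt p\,\sqrt{1+p}},\qquad
q_\mu(y)=\int_0^\infty g_\mu(y+v^2)\,dv.$$
Then $s(p)=2\arsinh\sqrt p$ has positive real part. Hence $|g_\mu(p)|\leq|p(1+p)|^{-1/2}$, and $q_\mu$ is holomorphic. The substitution $\sinh^2(s/2)=\sinh^2(\eta/2)+v^2$ turns (B) into
\begin{equation}\label{LH}
\int_0^\infty e^{-a\lambda}J_\mu(\lambda r)J_\mu(\lambda r')\,d\lambda
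=\frac{1}{\pi\sqrt{rr'}}\;q_\mu\Big(\frac{a^2+(r-r')^2}{4rr'}\Big).
\end{equation}
By analytic continuation, \eqref{LH} holds whenever $\Re a>0$.

Since $q_\mu(y)=Q_{\mu-1/2}(1+2y)$, the next lemma is the classical reflection formula \cite[\S14.24]{DLMF}. We include its proof.

\begin{lemma}[Reflection]\label{reflection}
If $\Im x<0$, then $q_\mu(-1-x)=-ie^{-i\pi\mu}q_\mu(x)$.
\end{lemma}

\begin{proof}
For $v$ in the closed first quadrant, the point $-1-x+v^2$ lies in the upper half plane, and $g_\mu(-1-x+v^2)=\mathcal{O}(|v|^{-2})$. We may therefore rotate the ray of integration to $i\RR_+$:
$$q_\mu(-1-x)=i\int_0^\infty g_\mu\big(-1-(x+v^2)\big)\,dv.$$
For $\Im p<0$ we have $\sqrt{-p}=i\sqrt p$ and $\sqrt{-1-p}=i\sqrt{1+p}$. Thus $s(-1-p)=s(p)+i\pi$, and $g_\mu(-1-p)=-e^{-i\pi\mu}g_\mu(p)$.
\end{proof}

\begin{proposition}[The Exact Kernel]\label{exact}
For $\Im x<0$, let $W(x)=W(x;\theta,\theta')$ be the kernel of
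\begin{equation}\label{W}
S\,q_\nu(x)=-i\int_0^\infty\frac{e^{-(i\pi+s(p))\nu}}{\sqrt p\,\sqrt{1+p}}\bigg|_{p=x+v^2}dv.
\end{equation}
For $t,\ep>0$, the kernel of $e^{-(\ep+it)\sqrt\Lap}$ is
\begin{equation}\label{kernel}
\frac{i}{\pi}(rr')^{-\frac{n-1}{2}}\,\partial_t\big[W(x_\ep)\big],\qquad
x_\ep=\frac{(t-i\ep)^2-(r+r')^2}{4rr'}.
\end{equation}
\end{proposition}

\begin{proof}
Take $a=\ep+it$ in \eqref{LH}. The argument of $q_\mu$ is then $-1-x_\ep$, and $\Im x_\ep<0$. Apply Lemma \ref{reflection}, and then apply $i\partial_t$ to produce the factor $\lambda$ in (A). This gives \eqref{kernel} on each mode.

For $x$ in a compact subset of the lower half plane, $\Re s(x+v^2)$ has a positive lower bound independent of $v\geq0$. So $q_\mu(x)$ decays exponentially in $\mu$, and the sum over the modes converges in $\CI$.
\end{proof}

\section{Polyhomogeneity at the Diffractive Front}

By \eqref{kernel}, the diffractive front corresponds to $x=0$. Fix an open set $\omega\Subset\Omega$. We first show that the numerator in \eqref{W} is smooth over $\omega$ near $s=0$. The method is the usual one of writing a function of $\nu$ in terms of $\cos(\tau\nu)$, as in \cite{CGT}.

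\begin{lemma}[Smoothness on the Cross Section]\label{smooth}
There is $b>0$ such that the kernel $F(s;\theta,\theta')$ of $e^{-(i\pi+s)\nu}$ is smooth on $\{|s|<b,\ \Re s\geq0\}\times\omega$. In particular, the kernel of $S$ is smooth on $\Omega$.
\end{lemma}

\begin{proof}
By (C) and compactness, we can choose $b>0$ and $\chi\in\CI_c(\RR)$, equal to $1$ within distance $2b$ of $\pm\pi$, so that the kernel $f(\tau,\theta,\theta')$ of $\chi(\tau)\cos(\tau\nu)$ is smooth on $\RR\times\omega$. For $\Re z>0$, Fourier inversion gives
$$e^{-z\nu}=\int_\RR P_z(\tau)\cos(\tau\nu)\,d\tau,\qquad
P_z(\tau)=\frac{z}{\pi(z^2+\tau^2)}=\frac1\pi\int_0^\infty e^{-z\xi}\cos(\tau\xi)\,d\xi.$$
Put $z=i\pi+s$ and split $P_z=(1-\chi)P_z+\chi P_z$.

For $|s|<b$, the poles of $P_z$ stay at distance at least $b$ from the support of $1-\chi$. So $(1-\chi)P_z$ is holomorphic in $s$ on this disc, and each of its $\tau$-derivatives is uniformly $\mathcal{O}((1+\tau^2)^{-1})$. Integration by parts shows that it contributes a rapidly decreasing function of $\nu$. The kernel of this contribution is smooth on $\{|s|<b\}\times N\times N$.

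Over $\omega$, the contribution of $\chi P_z$ is
$$\frac1\pi\int_0^\infty e^{-z\xi}\Big(\int_\RR f(\tau,\theta,\theta')\cos(\tau\xi)\,d\tau\Big)d\xi.$$
The inner integral and all its derivatives in $(\theta,\theta')$ decrease rapidly in $\xi$. Hence this contribution is smooth for $\Re z\geq0$.

Finally, the boundary values so obtained are the kernels of $e^{-(i\pi+s)\nu}$ for $\Re s=0$, because these operators are strongly continuous on $\Re s\geq0$.
\end{proof}

\begin{proposition}[Expansion at the Front]\label{expansion}
There are functions $A_j\in\CI(\Omega)$, with $A_0=-\frac12S$, and a number $\kappa=\kappa(\omega)>0$ such that for every $M$,
$$W(x)-\sum_{j=0}^M A_j(\theta,\theta')\,x^j\log x$$
extends to a $\mathcal{C}^M$ function on $\{|x|<\kappa,\ \Im x\leq0\}\times\omega$.
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{G}
G(\sigma)=\frac{-iF(2\arsinh\sigma)}{\sqrt{1+\sigma^2}},
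\end{equation}
so that the integrand of \eqref{W}, including the factor $-i$, is $G(\sqrt p)/\sqrt p$. By Lemma \ref{smooth}, there is $c>0$ such that $G$ is smooth on $\{|\sigma|<2c,\ \Re\sigma\geq0\}\times\omega$. It is holomorphic in $\sigma$ in the interior. So it has a Taylor series $\sum_k G_k\sigma^k$ at $0$, with $G_0=S$. The coefficients do not depend on $\omega$ and therefore belong to $\CI(\Omega)$. We take $\kappa=c^2/2$ and split \eqref{W} at $v=c$.

If $v\geq c$ and $|x|<\kappa$, then $\Re(x+v^2)\geq v^2/2$. Hence $|g_\mu(x+v^2)|\leq2v^{-2}e^{-c'\mu}$ for some $c'>0$. This part of the integral is thus smooth on $\{|x|<\kappa\}\times N\times N$.

If $v\leq c$, then $|p|<4c^2$, and Taylor's formula gives
$$\frac{G(\sqrt p)}{\sqrt p}=\sum_{j=0}^MG_{2j}\,p^{j-\frac12}+\sum_{j=0}^MG_{2j+1}\,p^j+E_M(p).$$
Since $\partial_p=(2\sigma)^{-1}\partial_\sigma$, we have $\partial_p^lE_M=\mathcal{O}(|p|^{M+\frac12-l})$ for $l\leq M$. The same bound holds after differentiation in $(\theta,\theta')$. So $E_M$ is of class $\mathcal{C}^M$ up to the real axis from below, including at $p=0$. The second sum is a polynomial. After we set $p=x+v^2$ and integrate over $0<v<c$, these two terms give a $\mathcal{C}^M$ function.

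The first sum gives $\sum_jG_{2j}I_j(x)$, where $I_j(x)=\int_0^c(x+v^2)^{j-\frac12}\,dv$. We have
$$I_0(x)=-\tfrac12\log x+\log\big(c+\sqrt{c^2+x}\big),\qquad I_j'=(j-\tfrac12)I_{j-1}.$$
By induction, $I_j(x)+\frac12\gamma_jx^j\log x$ is holomorphic on $|x|<c^2$, where $\gamma_0=1$ and $j\gamma_j=(j-\frac12)\gamma_{j-1}$. The proposition follows with $A_j=-\frac12\gamma_jG_{2j}$.
\end{proof}

\section{The Diffraction Coefficient}

It remains to let $\ep\to0$ and to rewrite the logarithms as oscillatory integrals.

\begin{proposition}[The Symbol]\label{symbol}
Near $\{t=r+r'\}$ and over $\Omega$, the representation \eqref{osc} holds with $K\sim\sum_{k\geq0}K_k\lambda^{-k}$, where the $K_k$ are smooth and $K_0=(2\pi)^{-1}(rr')^{-\frac{n-1}{2}}S$.
\end{proposition}

\begin{proof}
We work over $\omega$, in a neighborhood of a point of the front on which $t>0$ and $|x_0|<\kappa/2$. As $\ep\to0$, the operators $e^{-(\ep+it)\sqrt\Lap}$ converge strongly and boundedly to $U(t)$. Also $W(x_\ep)\to W(x_0-i0)$ in $L^1_{\mathrm{loc}}$, by Proposition \ref{expansion} and the inequality $|x_\ep|\geq|x_0|$. So \eqref{kernel} yields
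\begin{equation}\label{limit}
U(t)=\frac i\pi(rr')^{-\frac{n-1}{2}}\,\partial_t\big[W(x_0-i0)\big].
\end{equation}

Put $\delta=t-r-r'$. Then
$$x_0=\delta\cdot\frac{2(r+r')+\delta}{4rr'}.$$
The second factor is smooth and positive, so $\log(x_0-i0)-\log(\delta-i0)$ is smooth. Let $B_k(r,\theta;r',\theta')$ be the coefficient of $\delta^k$ in $\sum_{j\leq k}A_jx_0^j$. In particular, $B_0=-\frac12S$. Since $\delta^k\log(\delta-i0)$ is of class $\mathcal{C}^M$ for $k>M$, Proposition \ref{expansion} gives
\begin{equation}\label{B}
W(x_0-i0)\equiv\sum_{k=0}^MB_k\,\delta^k\log(\delta-i0)\quad\bmod\mathcal{C}^M.
\end{equation}

Let $\rho$ be a smooth function that vanishes for $\lambda\leq1$ and equals $1$ for $\lambda\geq2$. Then
\begin{equation}\label{FT}
\delta^k\log(\delta-i0)\equiv-i^kk!\int_0^\infty e^{-i\delta\lambda}\rho(\lambda)\lambda^{-k-1}\,d\lambda\quad\bmod\CI.
\end{equation}
Indeed, after $k+1$ derivatives both sides equal $k!\,(\delta-i0)^{-1}=ik!\int_0^\infty e^{-i\delta\lambda}d\lambda$, modulo a smooth function. Define
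\begin{equation}\label{Kk}
K_k=-\frac{i^kk!}{\pi}(rr')^{-\frac{n-1}{2}}B_k.
\end{equation}
By asymptotic summation \cite[Proposition 18.1.3]{Hor}, there is a symbol $K\sim\sum_kK_k\lambda^{-k}$ supported in $\lambda\geq1$.

The operator $i\partial_t$ multiplies the amplitude in \eqref{FT} by $\lambda$, and an amplitude of order $-M-1$ gives a $\mathcal{C}^{M-1}$ function. Hence \eqref{limit}, \eqref{B} and \eqref{FT} show that the two sides of \eqref{osc} differ by a $\mathcal{C}^{M-1}$ function. The neighborhood does not depend on $M$, so the difference is smooth. The value of $K_0$ is \eqref{Kk} with $k=0$.
\end{proof}

\begin{remark}
The proof determines the complete symbol. By \eqref{G},
$$(1+\sigma^2)G''+3\sigma G'+G=4\nu^2G,$$
where $\nu^2$ acts as a differential operator in $\theta$. Thus $(k+1)(k+2)G_{k+2}=(4\nu^2-(k+1)^2)G_k$, and
$$A_j=-\frac{1}{2(j!)^2}\prod_{l=1}^j\big(\nu^2-(l-\tfrac12)^2\big)\,S.$$
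So each $K_k$ is an explicit differential operator applied to the kernel of $S$. For example, $K_1=\frac i2(\frac1r+\frac1{r'})(\nu^2-\frac14)K_0$.
\end{remark}

\begin{remark}
The geodesic flow of $N$ entered only through (C) at $\tau=\pi$. Suppose instead that $N$ has a smooth boundary, with Dirichlet or Neumann conditions. Then Sections 2--4 apply unchanged, with $\Omega$ the set of pairs of interior points for which the kernel of $\cos(\tau\nu)$ is smooth near $(\pi,\theta,\theta')$.
\end{remark}

\section{The Scattering Matrix}

We finish with the standard separation of variables that identifies $S$.

\begin{proposition}[The Scattering Matrix]\label{scattering}
Let $\lambda>0$ and $a_-\in\CI(N)$. There is exactly one solution of $(\Lap-\lambda^2)u=0$ that belongs to the Friedrichs domain near the tip and has the form \eqref{asym}. It satisfies $a_+=-ie^{-i\pi\nu}a_-$.
\end{proposition}

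\begin{proof}
The $j$-th mode of a solution is $r^{-\frac{n-2}{2}}$ times a combination of $J_{\nu_j}(\lambda r)$ and $Y_{\nu_j}(\lambda r)$. The second has infinite Dirichlet energy at the tip and is excluded. Hence
\begin{equation}\label{series}
u=(2\pi\lambda)^{\frac12}\,r^{-\frac{n-2}{2}}\sum_jc_jJ_{\nu_j}(\lambda r)\varphi_j(\theta).
\end{equation}
Uniformly for $y\geq1$ and $\mu\geq0$,
\begin{equation}\label{hankel}
(2\pi y)^{\frac12}J_\mu(y)=e^{i(y-\frac{\pi\mu}{2}-\frac\pi4)}+e^{-i(y-\frac{\pi\mu}{2}-\frac\pi4)}+\mathcal{O}\big((1+\mu)^3y^{-1}\big).
\end{equation}
For $y\geq(1+\mu)^2$ this is Hankel's expansion with the error bound in \cite[\S10.17(iv)]{DLMF}. For smaller $y$ it follows from $|J_\mu|\leq1$. Comparison with \eqref{asym} gives
$$\langle a_\pm,\varphi_j\rangle=c_j\,e^{\mp i(\frac{\pi\nu_j}{2}+\frac\pi4)}.$$
This proves uniqueness and the formula for $a_+$.

For existence, define $c_j$ from $a_-$ by the last formula. The $c_j$ decrease rapidly and $|J_\mu|\leq1$, so \eqref{series} converges in $L^2$ on bounded sets. By the equation and interior elliptic regularity, it also converges in the graph norm of $\Lap$ after multiplication by a radial cutoff equal to $1$ near the tip. Summing \eqref{hankel} over the modes gives \eqref{asym}.
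\end{proof}

Thus $S(\lambda)=S$ for all $\lambda>0$. Its kernel is smooth on $\Omega$ by Lemma \ref{smooth}, and Proposition \ref{symbol} now gives Theorems \ref{thm1} and \ref{thm2}.

\end{document}
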